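# The Throughput of Weakly Coupled Two-Way Links: Feedback Never Earns More Than It Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suh, Cho and Tse determined when interaction pays in a deterministic network of two symmetric two-way links, and asked for a converse that applies when many nodes interact. We give a single-letter outer bound for any number $K$ of two-way links sharing arbitrary memoryless bands. Every user may adapt to everything it hears, yet the inputs in the bound are conditionally independent. Two capacity results follow. First, in every Gaussian MIMO network, the forward plus backward rate of each link exceeds what treating interference as noise achieves by at most an explicit local term plus $O(\log K)$ per antenna and band. This determines the throughput region to within a constant gap throughout the weak-interference regime of Geng et al., and the deterministic counterpart is exact. Second, we find the *exact* sum capacity of Gaussian two-way networks of any size in a noisy-interference regime. In both regimes free feedback can give an unbounded gain, while feedback that the network must carry itself gives none beyond the stated gap.

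## I. Introduction

The users of a two-way link can adapt their transmissions to what they hear. Shannon [1] asked what this interaction is worth, and Han [2] showed that it is worth nothing on an isolated Gaussian link. Interference changes the question. Feedback enlarges the capacity of the interference channel (IC) [3], by an unbounded amount even when interference is weak [4]. In a two-way network, however, feedback displaces backward traffic, so its gain must be weighed against its cost.

This balance has been studied for two links [5]–[7]. For weak interference, the Gaussian bounds of Cheng and Devroye [6] rely in part on forbidding two of the four users to adapt. Suh, Cho and Tse [7] allowed full interaction and solved the symmetric linear deterministic model. For some gains, they reach the perfect feedback capacities in both directions at once. When both directions are weak, they prove that interaction cannot raise the total rate. Among the problems they leave open are the Gaussian channel and an extension of their converse to general memoryless networks with many interacting nodes.

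For $K$ links, the main weak-interference results concern one-way networks without feedback. Treating interference as noise (TIN) achieves the capacity region to within a constant gap under the condition of Geng, Naderializadeh, Avestimehr and Jafar [8]. It achieves the exact sum capacity when interference is weaker still [9]–[11]. These proofs use the independence of the transmitters, which interaction destroys. With three or more links, moreover, one link can relay or neutralize signals for the others, and one backward bit can buy $K-1$ forward bits (Example 1).

In this work we show that the optimality of TIN nevertheless survives full interaction, for every $K$. The quantity we characterize is the *throughput* of each link, its forward rate plus its backward rate. We obtain the throughput region of Gaussian MIMO networks to within an explicit gap (Theorem 1) and the exact sum capacity in a noisy-interference regime (Theorem 2). Theorem 1 also says something new without interaction. Sun and Jafar [12] proved that parallel TIN-optimal channels can be coded separately, for the sum rate and under an invertibility condition. We obtain the whole region with no such condition.

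Both results come from one outer bound (Theorem 3). We give each link a *public signal* that carries everything the other links can hear of it. The proof then conditions in two different ways. Given its *own* public signal, we track the mutual information between the two ends of a link, as in secret-key converses [13], [14] and dependence balance [15]. Given *all* past public signals, the links are independent, as in the rectangle property of communication protocols. For two deterministic links this gives a short proof of the new bound of [7]. The genie signals descend from [16], [17] and [9]–[11].

## II. Model

There are $K$ links. Link $k$ joins user $k$, who sends a message $W_k$ at rate $R_k$, and user $\tilde k$, who sends $\tilde W_k$ at rate $\tilde R_k$. All messages are independent and uniform.

Each time slot contains $L$ orthogonal *bands*. In a band, each link has a fixed direction: one end supplies an input $X_k$ and the other observes an output $Y_k$. The band is a memoryless channel $p(y_1,\dots,y_K|x_1,\dots,x_K)$. Different links may point in different directions in the same band. The two-way IC of [7] has $K=L=2$, with one forward and one backward band.

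We order the $NL$ band uses of a length-$N$ code as *steps* $t=1,\dots,NL$. A user's input may be any function of its message, its private randomness and its observations in earlier steps. Rates are achievable if the error probability can be made to vanish. The *throughput region* $\mathcal T$ is the closure of the set of achievable vectors
$$T=(T_1,\dots,T_K),\qquad T_k:=R_k+\tilde R_k .$$
Logarithms are natural, and $\|\cdot\|$ is the Euclidean or operator norm. We use three kinds of band.

- **Gaussian:** $Y_k=\sum_jH_{kj}X_j+Z_k$, with real $M\times M$ matrices and independent standard Gaussian noises. The time average of $\mathbb E\|X_k\|^2$ is at most $M$. Other powers are absorbed in the gains, and a complex antenna counts as two real ones.
- **Linear deterministic:** $Y_k=\sum_jH_{kj}X_j$, with arbitrary $M\times M$ matrices over $\mathbb F_q$. This includes the shift model of [18].
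- **Pipe:** $K$ non-interfering channels with capacities $C_1,\dots,C_K$.

Let $H_k^{\rm in}$ be the row of blocks $(H_{kj})_{j\ne k}$ and $H_k^{\rm out}$ the column of blocks $(H_{jk})_{j\ne k}$. Put $\psi(A)=\frac12\log\det(I+AA^T)$ in a Gaussian band and $\psi(A)={\rm rank}(A)\log q$ in a deterministic one. The *excess* of link $k$ in the band is
$$\Delta_k:=\psi\begin{pmatrix}H_{kk}&H_k^{\rm in}\\ H_k^{\rm out}&0\end{pmatrix}-\psi(H_{kk}).\tag{1}$$
It involves only the gains into and out of link $k$. In a single-antenna Gaussian band, with total incoming and outgoing interference-to-noise ratios,
$$\Delta_k=\frac12\log\frac{{\sf SNR}_k+(1+{\sf INR}_k^{\rm in})(1+{\sf INR}^{\rm out}_k)}{1+{\sf SNR}_k}.\tag{2}$$

The *TIN region* $\mathcal G$ of a Gaussian band is the convex hull of the vectors
$$\rho_k=\frac12\log\frac{\det\big(I+\sum_jH_{kj}\Sigma_jH_{kj}^T\big)}{\det\big(I+\sum_{j\ne k}H_{kj}\Sigma_jH_{kj}^T\big)},\qquad 0\preceq\Sigma_j\preceq I.\tag{3}$$
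For a deterministic band, $\mathcal G$ consists of the vectors $(I(X_k;Y_k|Q))_k$ with inputs independent given $Q$. For a pipe, $\mathcal G=\{(C_1,\dots,C_K)\}$ and $\Delta_k=0$. A superscript $(b)$ refers to band $b$.

## III. Main Results

Our first result holds for all channel gains.

**Theorem 1 (Throughput region).** *Suppose that every band is Gaussian or a pipe, and that each receiver has at most $d\ge1$ interferers in each band. Every sum $\sum_b\rho^{(b)}$ with $\rho^{(b)}\in\mathcal G^{(b)}$ is achievable without interaction. Conversely, for every $T\in\mathcal T$ there are $\rho^{(b)}\in\mathcal G^{(b)}$ such that*
$$T_k\le\sum_{b=1}^L\big(\rho_k^{(b)}+\Delta_k^{(b)}\big)+LM\log\big(2e(d+1)\big)\quad\text{for all }k.\tag{4}$$
*For linear deterministic bands and pipes, the same holds without the last term.*

*Proof.* See Section IV for achievability, and Sections V-B and V-C for the converse. ∎

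For comparison we recall two results for one-way, single-band, single-antenna networks without feedback.

**Baseline 1 ([8]).** TIN is within $O(\log K)$ of the capacity region if, for all $k$,
$${\sf SNR}_k\ge\max_{j\ne k}\{1,{\sf INR}_{kj}\}\cdot\max_{j\ne k}\{1,{\sf INR}_{jk}\}.\tag{5}$$

**Baseline 2 ([9]–[11]).** For two symmetric users with unit direct gains, cross gain $h$ and power $P$, TIN achieves the sum capacity if $|h|(1+h^2P)\le\frac12$.

Theorem 1 extends Baseline 1 to full interaction with no further condition.

**Corollary 1.**

*(i) If every band is a single-antenna Gaussian band satisfying (5), TIN achieves $\mathcal T$ to within $2\log(K+1)+2$ per link and band.*

*(ii) If every band is Gaussian and satisfies, for all $k$,*
$$I+H_k^{\rm in}(H_k^{\rm in})^T\preceq H_{kk}\big(I+(H_k^{\rm out})^TH_k^{\rm out}\big)^{-1}H_{kk}^T,\tag{6}$$
*TIN achieves $\mathcal T$ to within $M\log(8(d+1))$ per link and band.*

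*(iii) If every band is linear deterministic with all excesses zero, TIN achieves $\mathcal T$ exactly.*

*Proof.* Under (5), formula (2) gives $\Delta_k\le\frac12\log(1+K^2)$. Under (6), identity (15) below, with $2d$ replaced by $1$, gives $\Delta_k\le\frac M2\log2$. Now apply Theorem 1. ∎

Condition (6) says that the part of a signal which no other receiver hears above the noise still arrives stronger than the interference.

Our second result has no gap. Write a single-antenna Gaussian band as $Y=X+HX+Z$, where $H=(h_{kj})$ has zero diagonal and input $k$ has power $P_k>0$. Put
$$\nu_k=1+\sum_jh_{kj}^2P_j,\qquad \gamma_j=\frac1{P_j+\nu_j}-\sum_k\frac{h_{kj}^2P_k}{\nu_k(P_k+\nu_k)}.$$
Here $\gamma_j$ is twice the derivative of the TIN sum rate with respect to $P_j$.

**Definition 1 (Noisy band).** The band is *noisy* if there are numbers $D_k>\nu_k$ such that
$$\Big\|\big({\rm diag}(\nu_k/D_k)+H\big)\,{\rm diag}(\sqrt{D_k})\Big\|\le1,\tag{7}$$
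$$G:=\sum_k\frac{b_kb_k^T}{u_k(P_k+\nu_k)}\preceq{\rm diag}(\gamma_j),\tag{8}$$
where $u_k=(D_k-\nu_k)/(P_k+D_k)$ and $b_k^T$ is row $k$ of ${\rm diag}(u_k)+H$.

These are matrix versions of the scalar noisy-interference conditions of Shang, Kramer and Chen [9].

**Theorem 2 (Exact sum capacity).** *If every band is noisy, then*
$$\max_{T\in\mathcal T}\sum_kT_k=\sum_{b=1}^L\sum_{k=1}^K\frac12\log\Big(1+\frac{P_k^{(b)}}{\nu_k^{(b)}}\Big).$$

*Proof.* Full-power TIN attains this value. See Section V-D for the converse. ∎

**Corollary 2.** *A band is noisy in each of the following cases.*

*(i) $K$ and the powers are arbitrary, and $H$ lies in a sufficiently small neighborhood of zero.*

*(ii) All powers equal $P$, all rows and columns of $H$ have the same Euclidean norm, and*
$$\|H\|\,(1+\|H\|^2P)\le\frac{\sqrt2-1}2 .$$

*Proof.* See the Appendix. ∎

For two symmetric links, case (ii) is Baseline 2 with $0.207$ in place of $0.5$. It allows ${\sf INR}$ of order ${\sf SNR}^{1/3}$. At such gains, free feedback would raise the sum capacity by an amount that grows without bound [4].

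Both converses rest on a bound for arbitrary memoryless bands.

**Definition 2 (Public description).** A *public description* of a band generates its outputs as follows.

1. Each $S_k$ is drawn from a kernel $p(s_k|x_k)$, and $S_0$ is drawn independently of everything else.
2. Each $Y_k$ is drawn from a kernel $p(y_k|x_k,s)$, where $S=(S_0,S_1,\dots,S_K)$.

All draws use independent randomness, and the resulting joint law of the outputs must be that of the band.

Every band has a public description: take $S_k=X_k$ and let $S_0$ be the channel's randomness.

**Theorem 3 (Outer bound).** *Fix a public description of each band, and let $T\in\mathcal T$ and $\epsilon>0$. For each band there is a law $p(q)\prod_kp(x_k|q)$, meeting the power constraints, such that*
$$T_k\le\sum_br_k^{(b)}+\epsilon\quad\text{for all }k,\qquad r_k:=I(X_k;S_k|Q)+I(X_k,Q;Y_k|S_k).\tag{9}$$

*Proof.* See Section V-A. ∎

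**Remark 1 (What Interaction Can Add).** By the chain rule, $r_k=I(X_k;Y_k,S_k|Q)+I(Q;Y_k|S_k)$. The first term is a genie-aided TIN rate with independent inputs. The whole effect of interaction, over any number of rounds and intermediaries, is confined to the second term. □

## IV. Achievability

To achieve $\sum_b\rho^{(b)}$, split each message into one part for each band in which its sender transmits. Encode the parts independently, with the inputs that define $\rho^{(b)}$, and decode by treating interference as noise. Time sharing gives the convex hull. No user adapts.

Interaction can beat this scheme when the excess is large, or when a link transmits in both directions in one band. We show this in two examples over $\mathbb F_2$.

### A. Example 1: Large Excess

Let the forward band be $Y_k=\sum_{j\ne k}X_j$. Let the only backward resource be a pipe of half a bit per slot on link 1. Without interaction, the total throughput is half a bit.

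With interaction, users $2,\dots,K$ send bits $x_k$ while user 1 is silent. User $\tilde1$ receives $s=\sum_{k\ge2}x_k$ and feeds it back, and each other receiver obtains $s\oplus x_k$. In the next slot user 1 alone transmits $s$, which reveals every $x_k$. One backward bit has bought $K-1$ forward bits, and the total throughput is $(K-1)/2$. This is a variant of the scheme in [19].

### B. Example 2: Both Directions in One Band

Consider one band of the shift model. The direct channels $1\to\tilde1$, $\tilde1\to1$ and $2\to\tilde2$ have two levels. A third link serves only as a helper. The cross channels
$$2\to1,\quad2\to\tilde1,\quad2\to3,\quad1\to3,\quad\tilde1\to\tilde2,\quad3\to\tilde2$$
carry the sender's top level to the receiver's bottom level. Every direct channel thus has zero excess. Without interaction, the two-user bounds of [16] give $\tilde R_1+R_2\le2$ and $R_1+R_2\le3$. So $R_2=2$ forces $T_1\le1$.

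With interaction, user 2 sends two fresh bits in slot $i$, with $c_i$ on top. Users 1 and $\tilde1$ send $w_i$ and $\tilde w_i$ on the bottom, and receive $\tilde w_i\oplus c_i$ and $w_i\oplus c_i$ there.

- In slot $i$, user 1 sends $\tilde w_{i-1}\oplus c_{i-1}$ on top. User $\tilde1$ learns $c_{i-1}$ and hence $w_{i-1}$. User 3 hears $z_i=\tilde w_{i-1}\oplus c_{i-1}\oplus c_i$.
- After slot $i+1$, user $\tilde1$ also knows $z_i$. In slot $i+2$, users $\tilde1$ and 3 both send $z_i$ on top. The two copies cancel at user $\tilde2$, while user 1 learns $c_i$ and hence $\tilde w_i$.

This achieves $R_2=2$ and $T_1=2$. The assumption of one direction per link in each band therefore cannot be dropped.

## V. Converse Proofs

### A. Proof of Theorem 3

Take a code of length $N$, put $n=NL$, and generate the channel through the public descriptions. Let $Q_t$ list all public signals, including $S_0$, from the steps before $t$. A user's *view* consists of its message, its private randomness and its observations so far. The *state* of a link is the pair of its two views.

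**Lemma 1.** *Given $Q_t$, the states of the $K$ links before step $t$ are independent.*

*Proof.* This holds for $t=1$. Suppose it holds for $t$. Each $S_{kt}$ is drawn from the state of link $k$ with fresh randomness. So, given $Q_t$, the $K$ pairs (state of link $k$, $S_{kt}$) and the variable $S_{0t}$ are mutually independent. Conditioning on $S_t$ conditions each pair on its own second coordinate, which preserves independence. Finally, given $Q_{t+1}$, each $Y_{kt}$ is drawn from the state of link $k$ with fresh randomness. ∎

Fix $k$. Let $U=(W_k,\tilde W_k)$, and let $A_t,B_t$ be the views of users $k,\tilde k$ after step $t$. We bound the two terms of
$$NT_k=H(U)=I(U;S_k^n)+H(U|S_k^n).$$

For the first term we condition on all public signals:
$$I(U;S_k^n)\le\sum_tI(U;S_t|Q_t)\overset{(a)}=\sum_tI(U;S_{kt}|Q_t)\le\sum_tI(X_{kt};S_{kt}|Q_t).\tag{10}$$
Here $(a)$ holds because, by Lemma 1, the other components of $S_t$ are independent of $(U,S_{kt})$ given $Q_t$.

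For the second term we condition only on the link's own public signal. Define
$$\Phi_t:=I(A_t;B_t|S_k^t),\qquad\Phi_0=0.$$
Each end knows one message and decodes the other. Fano's inequality gives
$$H(U|S_k^n)\le\Phi_n+H(U|A_n)+H(U|B_n)\le\Phi_n+N\epsilon_N,\tag{11}$$
with $\epsilon_N\to0$.

Suppose user $k$ transmits at step $t$; the other case is symmetric. Then $A_t=A_{t-1}$ and $B_t=(B_{t-1},Y_{kt})$, so
$$\begin{aligned}
\Phi_t&=I(A_{t-1};B_{t-1}|S_k^t)+I(A_{t-1};Y_{kt}|B_{t-1},S_k^t)\\
&\overset{(b)}\le\Phi_{t-1}+I(A_{t-1},B_{t-1},Q_t;Y_{kt}|S_{kt})\\
&\overset{(c)}=\Phi_{t-1}+I(X_{kt},Q_t;Y_{kt}|S_{kt}).
\end{aligned}\tag{12}$$
In $(b)$, the first term is at most $I(A_{t-1},S_{kt};B_{t-1}|S_k^{t-1})$. This equals $\Phi_{t-1}$, because $S_{kt}$ is drawn from $A_{t-1}$ with fresh randomness. For the second term we used the chain rule and the fact that $Q_t$ contains $S_k^{t-1}$. For $(c)$, Lemma 1 shows that the other components of $S_t$ are independent of $(A_{t-1},B_{t-1},S_{kt})$ given $Q_t$. Hence $Y_{kt}$ depends on the two views only through $(X_{kt},S_{kt},Q_t)$.

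Combining (10)–(12),
$$N(T_k-\epsilon_N)\le\sum_t\big[I(X_{kt};S_{kt}|Q_t)+I(X_{kt},Q_t;Y_{kt}|S_{kt})\big].$$
For each band, let $\tau$ be uniform on its $N$ steps, and set $Q=(\tau,Q_\tau)$ and $X_j=X_{j\tau}$. These variables do not depend on $k$. They meet the power constraints, and the inputs are independent given $Q$ by Lemma 1. The average of the bracket over the band is
$$I(X_k;S_k|Q)+I(X_k,Q;Y_k|S_k,\tau)\le r_k.$$
This proves (9). ∎

For a pipe, take $S$ constant to get $r_k\le C_k$. In our other applications, $Y_k$ is a function of $(X_k,S_k)$ plus a term $J_k$ that depends only on $S_0$ and $(S_j)_{j\ne k}$. Since $J_k$ is independent of $(X_k,S_k)$ given $Q$,
$$r_k=h(S_k|Q)-h(J_k|Q)+h(Y_k|S_k)-h(S_k|X_k),\tag{13}$$
with entropies replacing differential entropies in the discrete case.

### B. Proof of Theorem 1: Deterministic Bands

Take $S_k=H_k^{\rm out}X_k$ and $J_k=\sum_{j\ne k}H_{kj}X_j$. Given $S_k$, the output $Y_k$ lies in a coset of a subspace of log-size $\psi(H_{kk})+\Delta_k-\psi(H_k^{\rm out})$. By (13),
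$$r_k\le H(S_k|Q)-H(J_k|Q)+\psi(H_{kk})-\psi(H_k^{\rm out})+\Delta_k .$$

Now add to each $X_k$ an independent uniform element of $\ker H_k^{\rm out}$. This changes no $S_k$ and no $J_k$. For the new inputs,
$$H(Y_k|Q)\ge H(H_{kk}X_k|Q)\ge H(X_k|Q)-M\log q+\psi(H_{kk})=H(S_k|Q)-\psi(H_k^{\rm out})+\psi(H_{kk}).$$
Since $I(X_k;Y_k|Q)=H(Y_k|Q)-H(J_k|Q)$, we get $r_k\le I(X_k;Y_k|Q)+\Delta_k$. The TIN regions are compact, so Theorem 3 gives the claim. ∎

**Remark 2 (The Bound of Suh, Cho and Tse for $K$ Links).** In the symmetric shift model, with $n$ direct and $m$ cross levels, $H(Y_k|S_k)\le\max(n-m,m)$ bits. Also $H(J_k|Q)\ge H(S_{k+1}|Q)$, with indices taken cyclically. Summing (13) over $k$ and over the two directions gives
$$\sum_kT_k\le K\max(n-m,m)+K\max(\tilde n-\tilde m,\tilde m)\quad\text{bits}.$$
For $K=2$ this is inequality (4) of [7]. For every $K$ it is attained without interaction when $m\le2n/3$ and $\tilde m\le2\tilde n/3$: each user sends on its lowest $n-m$ levels and its top $(2m-n)^+$ levels, as in [20]. □

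### C. Proof of Theorem 1: Gaussian Bands

We use the following lemma, proved in Section V-E. It is a form of the Brascamp–Lieb and entropy power inequality of Anantharam, Jog and Nair [21], and our proof follows the heat-flow method of [22].

**Lemma 2.** *Let $V_1,\dots,V_K\in\mathbb R^M$ be independent, with finite covariances and differential entropies. Let $J_k=\sum_jA_{kj}V_j+Z_k^0$, where $Z_k^0\sim\mathcal N(0,\Theta_k)$ is independent of $V$. Let $\mu_k>0$ and $\Sigma_j\succ0$ be such that*
$$\Omega_k:=\Theta_k+\sum_jA_{kj}\Sigma_jA_{kj}^T\succ0,\qquad\Lambda_j:=\mu_j\Sigma_j^{-1}-\sum_k\mu_kA_{kj}^T\Omega_k^{-1}A_{kj}\succeq0 .$$
*Then*
$$\sum_k\mu_k\big[h(V_k)-h(J_k)\big]\le\sum_k\frac{\mu_k}2\log\frac{\det\Sigma_k}{\det\Omega_k}+\frac12\sum_j{\rm tr}\,\Lambda_j\big({\rm Cov}\,V_j-\Sigma_j\big).\tag{14}$$

**The public description.** Let $S_k=X_k+N_k$, with independent $N_k\sim\mathcal N(0,D_k)$ and
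$$D_k=\big(I+2d\,(H_k^{\rm out})^TH_k^{\rm out}\big)^{-1}.$$
Let $H_\times$ be the block channel matrix with its diagonal blocks set to zero, and let $D={\rm diag}(D_k)$. Each block row of $H_\times$ has at most $d$ nonzero blocks, so
$$\|H_\times x\|^2\le d\sum_j\|H_j^{\rm out}x_j\|^2\le\tfrac12x^TD^{-1}x .$$
Hence $H_\times DH_\times^T\preceq\frac12I$. We may therefore write the channel noise as $Z=H_\times N+Z^0$, where $S_0:=Z^0$ is an independent Gaussian vector with covariance $I-H_\times DH_\times^T$. Then
$$Y_k=H_{kk}X_k+J_k,\qquad J_k=\sum_{j\ne k}H_{kj}S_j+Z_k^0,\qquad\Theta_k:={\rm Cov}\,Z_k^0\succeq\tfrac12I .$$
This is a public description, and (13) applies.

**The last two terms of (13).** Put $E_k=I+H_{kk}D_kH_{kk}^T+H_k^{\rm in}(H_k^{\rm in})^T$. Consider
$$v=Y_k-H_{kk}S_k=Z_k-H_{kk}N_k+\sum_{j\ne k}H_{kj}X_j .$$
The variables $Z_k$, $N_k$ and $X$ are independent, and $\|E_k^{-1/2}H_k^{\rm in}\|\le1$. So $\mathbb E\,v^TE_k^{-1}v\le(d+1)M$, whatever the correlation between the inputs. The Gaussian maximum-entropy bound gives
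$$h(Y_k|S_k)-h(S_k|X_k)\le h(v)-h(N_k)\le\frac12\log\frac{\det E_k}{\det D_k}+\frac M2\log(d+1).$$
By the identity $\det(I+AB)=\det(I+BA)$,
$$\frac12\log\frac{\det E_k}{\det D_k}=\psi\begin{pmatrix}H_{kk}&H_k^{\rm in}\\ \sqrt{2d}\,H_k^{\rm out}&0\end{pmatrix}.\tag{15}$$
The lower block row has rank at most $M$, so removing the factor $\sqrt{2d}$ lowers $\psi$ by at most $\frac M2\log2d$. Therefore
$$h(Y_k|S_k)-h(S_k|X_k)\le\psi(H_{kk})+\Delta_k+\frac M2\log\big(2d(d+1)\big).\tag{16}$$

**The first two terms of (13).** Fix weights $\mu_k>0$, and take $A_{kj}=H_{kj}$ for $j\ne k$ and $A_{kk}=0$. Choose $\Sigma_1,\dots,\Sigma_K$ to maximize
$$F=\sum_k\frac{\mu_k}2\log\frac{\det\Sigma_k}{\det\Omega_k}\qquad\text{over }0\prec\Sigma_k\preceq I .$$
A maximizer exists, because $\Omega_k\succeq\frac12I$ makes $F\to-\infty$ as any $\det\Sigma_k\to0$.

The gradient of $F$ in $\Sigma_j$ is $\frac12\Lambda_j$. Decreasing $\Sigma_j$ slightly is always feasible, so $\Lambda_j\succeq0$. Moving $\Sigma_j$ toward $I$ is also feasible, so ${\rm tr}\,\Lambda_j(I-\Sigma_j)\le0$. Together these give $\Lambda_j(I-\Sigma_j)=0$, and hence
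$$\Lambda_j=\Sigma_j^{1/2}\Lambda_j\Sigma_j^{1/2}\preceq\mu_jI .$$
Apply Lemma 2 to $V_j=S_j$ for each value of $Q$, and average. Since $\mathbb E\|S_j\|^2\le2M$,
$$\sum_k\mu_k\big[h(S_k|Q)-h(J_k|Q)\big]\le\sum_k\mu_k\Big[\frac12\log\frac{\det\Sigma_k}{\det\Omega_k}+M\Big].\tag{17}$$

**Comparison with TIN.** Use the same $\Sigma_k$ in (3). The matrix in the denominator is at most $2\Omega_k$. Since $\Sigma_k\preceq I$, the numerator is at least
$$\det(I+H_{kk}\Sigma_kH_{kk}^T)=\det\Sigma_k\,\det(\Sigma_k^{-1}+H_{kk}^TH_{kk})\ge\det\Sigma_k\;e^{2\psi(H_{kk})}.$$
Thus
$$\rho_k\ge\psi(H_{kk})+\frac12\log\frac{\det\Sigma_k}{\det\Omega_k}-\frac M2\log2 .$$
Combining this with (13), (16) and (17),
$$\sum_k\mu_kr_k\le\max_{\rho\in\mathcal G}\sum_k\mu_k\big[\rho_k+\Delta_k+M\log(2e(d+1))\big].$$

Sum over the bands and apply Theorem 3. The resulting bound on $\sum_k\mu_kT_k$ holds for all positive weights, and by continuity for all nonnegative ones. The set of vectors satisfying (4) for some choice of the $\rho^{(b)}$ is closed, convex and downward closed. By the separating hyperplane theorem it contains $T$. ∎

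### D. Proof of Theorem 2

It suffices to show that $\sum_kr_k\le\sum_k\frac12\log(1+P_k/\nu_k)$ in each band.

Let $S_k=X_k+N_k$, with independent $N_k\sim\mathcal N(0,D_k)$, and put $a_k=\nu_k/D_k$. By (7) we may write $Z=({\rm diag}(a_k)+H)N+Z^0$, with $S_0:=Z^0$ an independent Gaussian vector. Then
$$Y_k=(1-a_k)X_k+a_kS_k+J_k,\qquad J_k=\sum_jh_{kj}S_j+Z_k^0,$$
so (13) applies.

Take $\mu_k=1$ and $\Sigma_j=P_j+D_j$ in Lemma 2, and put $v_k=u_k(P_k+\nu_k)$. Then
$$\Omega_k=\frac{\nu_k(D_k-\nu_k)}{D_k},\qquad\Lambda_j=\frac1{P_j+D_j}-\sum_k\frac{h_{kj}^2}{\Omega_k}.$$
Direct substitution gives three identities:
$$\frac1{P_k+D_k}+\frac{u_k^2}{v_k}=\frac1{P_k+\nu_k},\qquad
\frac1{\Omega_k}-\frac1{v_k}=\frac{P_k}{\nu_k(P_k+\nu_k)},\qquad
\frac{(P_k+D_k)v_k}{D_k\Omega_k}=1+\frac{P_k}{\nu_k}.\tag{18}$$
The first two show that $\Lambda_j+G_{jj}=\gamma_j$. The diagonal of (8) then gives $\Lambda_j\ge0$, so Lemma 2 applies. With $p_j=\mathbb E\,{\rm Var}(X_j|Q)$,
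$$\sum_k\big[h(S_k|Q)-h(J_k|Q)\big]\le\frac12\sum_k\log\frac{P_k+D_k}{\Omega_k}+\frac12\sum_j\Lambda_j(p_j-P_j).\tag{19}$$

Next we bound $h(Y_k|S_k)$, where the inputs may be correlated. Because they are independent given $Q$,
$$\mathbb EXX^T={\rm diag}(p_j)+\Gamma,\qquad\Gamma:=\mathbb E\big[\mathbb E(X|Q)\,\mathbb E(X|Q)^T\big]\succeq0,\qquad p_j+\Gamma_{jj}\le P_j .$$
The variable $Y_k-(1-u_k)S_k$ equals $b_k^TX$ plus zero-mean noise independent of $X$. Its second moment is $v_k$ when $\mathbb EXX^T={\rm diag}(P_j)$, since ${\rm Cov}(Z_k,N_k)=\nu_k$. In general it is therefore $v_k+b_k^T({\rm diag}(p_j-P_j)+\Gamma)b_k$. The maximum-entropy bound and $\log(1+x)\le x$ give
$$\sum_k\big[h(Y_k|S_k)-h(N_k)\big]\le\frac12\sum_k\log\frac{v_k}{D_k}+\frac12\sum_jG_{jj}(p_j-P_j)+\frac12{\rm tr}\,G\Gamma .\tag{20}$$

Add (19) and (20), and use (18):
$$\begin{aligned}
\sum_kr_k-\sum_k\frac12\log\Big(1+\frac{P_k}{\nu_k}\Big)&\le\frac12\sum_j\gamma_j(p_j-P_j)+\frac12{\rm tr}\,G\Gamma\\
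&\overset{(a)}\le\frac12\sum_j\gamma_j(p_j+\Gamma_{jj}-P_j)\overset{(b)}\le0 .
\end{aligned}$$
Here $(a)$ follows from (8), and $(b)$ from the power constraints and $\gamma_j\ge G_{jj}\ge0$. ∎

**Remark 3 (Why the Result Is Exact).** Interaction can correlate the inputs, and correlation can help. But only the predictable parts $\mathbb E(X_j|Q)$ can be correlated, and their power is taken from the unpredictable parts. The gain ${\rm tr}\,G\Gamma$ and the loss $\sum_j\gamma_j\Gamma_{jj}$ are both linear in $\Gamma$. Condition (8) says that the loss is always at least the gain. □

### E. Proof of Lemma 2

Center the $V_j$. After invertible linear changes of coordinates in each $V_j$ and each $J_k$, we may assume $\Sigma_j=\Omega_k=I$. Then $J_k=\mathsf A_k(V,\xi)$, where $\xi$ is an independent standard Gaussian vector and $\mathsf A_k=[A_{k1},\dots,A_{kK},\Theta_k^{1/2}]$ has orthonormal rows.

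Write $\mathsf D(V)$ for the relative entropy of $V$ with respect to the standard Gaussian law. For centered $V\in\mathbb R^M$,
$$h(V)=\frac M2\log2\pi e+\frac12{\rm tr}({\rm Cov}\,V-I)-\mathsf D(V).$$
Also ${\rm Cov}\,J_k-I=\sum_jA_{kj}({\rm Cov}\,V_j-I)A_{kj}^T$. The trace terms therefore match those in (14), which becomes
$$\sum_k\mu_k\mathsf D(J_k)\le\sum_j\mu_j\mathsf D(V_j).\tag{21}$$

Let $V_j(s)=e^{-s}V_j+\sqrt{1-e^{-2s}}\,\xi_j$, with independent standard Gaussian $\xi_j$. Let $f_j$ be its density relative to the standard Gaussian, and put $\varphi_j=\nabla\log f_j(V_j(s))$. De Bruijn's identity [23] states that
$$\mathsf D(V_j)=\int_0^\infty\mathbb E\|\varphi_j\|^2\,ds .$$
The $\varphi_j$ are independent, and $\mathbb E\varphi_j=\mathbb EV_j(s)=0$.

Since $\mathsf A_k$ has orthonormal rows, $J_k(s):=\mathsf A_k(V(s),\xi)$ has the law obtained by applying the same flow to $J_k$. Its relative density is the Gaussian average of $\prod_jf_j$ over the fibers of $\mathsf A_k$. Differentiating that average shows that its relative score is $\mathbb E[\sum_jA_{kj}\varphi_j\,|\,J_k(s)]$. By Jensen's inequality and independence, the second moment of this score is at most $\sum_j\mathbb E\|A_{kj}\varphi_j\|^2$. Finally, $\Lambda_j\succeq0$ gives
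$$\sum_k\mu_k\sum_j\mathbb E\|A_{kj}\varphi_j\|^2\le\sum_j\mu_j\mathbb E\|\varphi_j\|^2 .$$
Integrating over $s$ proves (21). ∎

## VI. Discussion

### A. System Implication

The excess is local, so Theorem 1 constrains a weakly coupled set of links whatever the rest of the network does. For instance, a causal relay can be modeled as an extra link with no direct gain and a large backward pipe. Its own excess may be large. But as long as the excesses of the original links remain bounded, the relay adds only a constant to their throughputs.

Bands may also be oriented link by link. The results therefore cover time-division schedules in which neighboring links transmit in opposite directions.

### B. Parallel Channels

Parallel ICs cannot in general be coded separately [24]. Taking all bands forward in Corollary 1 shows that they can, to within a constant per band, when each band satisfies (5) or (6). This holds for the entire capacity region and for all gains meeting those conditions. It removes both restrictions in the result of [12] and extends that result to MIMO bands.

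### C. Rate-Limited Feedback

Let the backward band be a pipe and the forward band satisfy (5) or (6). Theorem 1 then says that, up to the constant, feedback of rate $C_k$ adds at most $C_k$ to link $k$ and nothing to any other link. Vahid, Suh and Avestimehr [25] proved a sum-rate bound of this kind for two users. For $K$ symmetric deterministic users with $m\le2n/3$, the argument of Remark 2 shows that the gain of one bit per feedback bit achieved in [26] cannot be improved.

### D. What Remains Open

We characterize the throughput of each link, not all the ways of dividing it between the two directions. Feedback can move throughput from one direction to the other, and the full $2K$-dimensional region remains open for general $K$. When the excess is large, (4) is valid but need not be tight. Example 2 shows that in-band full-duplex networks have interaction gains even at zero excess, and we do not know their capacity.

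## VII. Conclusion

We proved a single-letter outer bound for any number of interacting two-way links on arbitrary memoryless bands. In Gaussian networks it determines the throughput region to within a constant gap throughout the TIN regime, and the sum capacity exactly in a noisy-interference regime. In these regimes a network of any size loses no throughput, beyond the stated gap, by ignoring interaction altogether.

## Appendix: Proof of Corollary 2

*(i)* Take $D_k=2\nu_k^2$. At $H=0$, the left side of (7) is $1/\sqrt2$, and
$$G={\rm diag}\Big(\frac{u_k}{P_k+1}\Big)\prec{\rm diag}\Big(\frac1{P_k+1}\Big)={\rm diag}(\gamma_k).$$
Both conditions hold strictly, so they persist near $H=0$.

*(ii)* Let $\eta=\|H\|>0$ and $\bar\nu=1+\eta^2P$. All $\nu_k$ equal one number $\nu\le\bar\nu$, and all $\gamma_j$ equal $1/(\nu(P+\nu))$. Put $\varepsilon=\eta\nu$ and $\bar\varepsilon=\eta\bar\nu$, so that $\varepsilon\le\bar\varepsilon\le(\sqrt2-1)/2$. Take $D_k=D=2\nu\bar\nu$.

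The left side of (7) is at most
$$\frac\nu{\sqrt D}+\eta\sqrt D=\sqrt{\frac\varepsilon{2\bar\varepsilon}}+\sqrt{2\varepsilon\bar\varepsilon}\le\frac1{\sqrt2}+\sqrt2\,\bar\varepsilon\le1.\tag{22}$$

All $u_k$ equal one number $u$, and $\|G\|\le(u+\eta)^2/(u(P+\nu))$. With $w=\nu u$, condition (8) therefore follows from
$$\sqrt w+\frac\varepsilon{\sqrt w}\le1.\tag{23}$$
Now
$$w=\frac{\varepsilon^2+2\varepsilon^2\eta^2P}{2\varepsilon\bar\varepsilon+\eta^2P}$$
lies between $\varepsilon/(2\bar\varepsilon)$ and $2\varepsilon^2$. At the first value, (23) is (22). At the second it reads $\sqrt2\,\varepsilon+1/\sqrt2\le1$, which also holds. The left side of (23) is convex in $\sqrt w$, so (23) holds between the two values. ∎
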